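\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-1}

\begin{document}

\title{Cosmic Transients, Causality and the Equivalence Principle for Polarized Light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polarized gamma-ray bursts test Einstein's Equivalence Principle (EEP) by limiting the difference $\Delta\gamma$ between the parametrized post-Newtonian (PPN) parameters of the two photon helicities. The best limits are about $10^{-28}$ for the potential of the Milky Way and $0.8\times10^{-33}$ for that of the Laniakea supercluster. In this work we show that, if propagation is causal and does not amplify light, an energy-independent delay between the helicities must be accompanied by absorption. We bound the delay by the optical depths at one low and one high energy, so that no polarization measurement is needed. We assume that the two PPN parameters are constant up to 30 TeV, to within a tenth of their difference. The microwave background and the TeV photons of Mrk 501 and GRB 221009A then give $|\Delta\gamma|<6.4\times10^{-37}$ for the dark matter halo of the Milky Way and $|\Delta\gamma|<2.7\times10^{-40}$ for Laniakea, eight and six orders of magnitude below the earlier limits. We also obtain $|\Delta\gamma|<5.4\times10^{-38}$, at 95\% confidence, for any choice of the zero of the potential.
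\end{abstract}

\maketitle

\section{Introduction}

According to Einstein's Equivalence Principle (EEP), the motion of a photon in a gravitational field depends neither on its energy nor on its polarization. A violation is commonly described by giving each kind of particle its own value of the parametrized post-Newtonian (PPN) parameter $\gamma$, which sets the size of the Shapiro delay \cite{Will}. Differences in $\gamma$ have been bounded with supernova 1987A \cite{SN}, gamma-ray bursts (GRBs) \cite{Gao}, fast radio bursts \cite{Wei15} and gravitational waves \cite{GW}.

The strongest bounds concern the difference $\Delta\gamma=\gamma_+-\gamma_-$ between the two helicities of light \cite{Wu17,Yang}. Yang \emph{et al.} found $|\Delta\gamma|<1.6\times10^{-27}$ from the linear polarization of GRB 110721A \cite{Yang}. Bertolami and Landim lowered this to $1.06\times10^{-28}$ by including the Navarro--Frenk--White (NFW) halo of the Milky Way \cite{BL}. Wei and Wu then reached $0.8\times10^{-33}$ with GRB 061122 and the potential of the Laniakea supercluster \cite{WW19}. To our knowledge this is still the best limit (see Ref.~\cite{WW21} for a review).

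These tests have two limitations. Their sensitivity is set by the photon energy, and GRB polarimetry stops near 1 MeV. They also depend on the zero of the potential, which is not well defined in cosmology \cite{Minazzoli}. Analyses based on cosmological potential fluctuations address the second point \cite{Nusser,Reischke,Bartlett}, but they compare photons of different energies and reach only about $10^{-15}$.

On the other hand, refraction is tied to absorption by causality \cite{Toll}, and the dispersion relations link the two helicities \cite{GGT,Smith}. Such relations have been applied to light crossing cosmic matter \cite{Latimer} and magnetic fields \cite{Chiba}. Their use on a finite band goes back to Bode \cite{Bode} and Milton \emph{et al.} \cite{Milton}. It is also known that local operators give a circular birefringence that is odd in the energy, and hence never a constant one \cite{KM}. This last fact sets no limit on $\Delta\gamma$, since an absorbing medium can evade it.

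In this letter we determine how much absorption a constant $\Delta\gamma$ requires. The answer turns the arrival of TeV photons from a distant transient into a test of the EEP, even though their polarization is unknown and one helicity might have been absorbed completely. The price is that we assume causality and the absence of gain, and use the constancy of $\gamma_\pm$ over a much wider band than polarimetry does.

Section \ref{sec:setup} states the assumptions and the observations. In section \ref{sec:abs} we derive the bound on the delay, and in section \ref{sec:dm} we convert it into limits on $\Delta\gamma$. Section \ref{sec:zero} removes the dependence on the zero of the potential, and section \ref{sec:sum} is a summary.

\section{Constraining EEP without polarimetry}\label{sec:setup}

In the PPN description, the travel times of the two helicities from a source at comoving distance $d$ are
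\begin{equation}\label{shapiro}
t_\pm=\frac dc+(1+\gamma_\pm)S\,,\qquad S=-\frac1{c^3}\int_0^d\Phi\,dl\,,
\end{equation}
where $\Phi$ is the gravitational potential. With $\Delta t=t_+-t_-$ we have
\begin{equation}\label{dg}
|\Delta\gamma|=|\Delta t|/|S|\,.
\end{equation}
The delay rotates the plane of polarization by an angle proportional to the energy $E$, which depolarizes a broad-band signal. Polarimetry at a few hundred keV is thus sensitive to $|\Delta t|\sim10^{-21}$--$10^{-20}$ s at best. The resulting limits are collected in Table \ref{tab:old}.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{llc}
Source & Potential & $|\Delta\gamma|$\\
\hline
GRB 110721A & Milky Way, Keplerian & $1.6\times10^{-27}$ \cite{Yang}\\
GRB 110721A & Milky Way, NFW & $1.06\times10^{-28}$ \cite{BL}\\
GRB 110721A & Milky Way & $0.7\times10^{-28}$ \cite{WW19}\\
GRB 061122 & Laniakea & $0.8\times10^{-33}$ \cite{WW19}\\
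\end{tabular}
\end{ruledtabular}
\caption{Earlier upper limits from GRB polarimetry.}\label{tab:old}
\end{table}

To impose causality, we combine the two transverse components of the electric field into one complex field, $F_1+iF_2$. Its positive and negative frequencies are the two helicities. In the model under test each helicity propagates independently, so the Fourier component $e^{-ixt/\hbar}$ is multiplied by a factor $e^{iK(x)}$. At $x=\pm E$,
\begin{equation}
\hbar\,\frac{d\,{\rm Re}\,K}{dx}=t_\pm(E)\,,\qquad 2\,{\rm Im}\,K=\tau_\pm(E)\,,
\end{equation}
where $t_\pm(E)>0$ are the group travel times and $\tau_\pm(E)$ are the optical depths. The function $K$ describes propagation in the gravitational field, including the EEP-violating coupling. It excludes gas, dust and background light, which can only add to the attenuation.

We make three assumptions.

(i) \emph{Causality.} $K$ is the boundary value of a function $K(w)$ analytic for ${\rm Im}\,w>0$.

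(ii) \emph{No gain.} ${\rm Im}\,K(w)\ge0$ there.

(iii) \emph{PPN behavior below an energy $\Lambda$.} $K$ is continuous up to the interval $(-\Lambda,\Lambda)$, and the travel times agree with the constants of Eq.~(\ref{shapiro}) within a tolerance $\eta$:
\begin{equation}\label{tol}
|t_\pm(E)-t_\pm|\le\eta\,|\Delta t|\,,\qquad 0<E<\Lambda\,.
\end{equation}

Assumptions (i) and (ii) hold for any causal, non-amplifying medium described by a refractive index. Indeed, the factor $e^{ikl}$ of a slab of thickness $l$ is analytic and bounded by one in the upper half-plane \cite{Toll}. Since this is true for every $l$, it has no zeros, so $k$ is analytic with ${\rm Im}\,k\ge0$. Summing over slabs, with redshifted arguments, preserves both properties. The model of Refs.~\cite{Yang,BL,WW19} has constant $\gamma_\pm$, that is, $\eta=0$. We take $\eta=0.1$ and $\Lambda=30$ TeV.

We need two pieces of information about a line of sight, at a low energy $E_0$ and at a high energy $E_1$:
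\begin{align}
\tfrac12[\tau_+(E_0)+\tau_-(E_0)]&\le\tau_0\,,\label{low}\\
\min\{\tau_+(E_1),\tau_-(E_1)\}&\le\tau_1\,.\label{high}
\end{align}

The first comes from the cosmic microwave background (CMB), which crosses the same path with $E_0\sim10^{-3}$ eV. From the FIRAS spectrum \cite{Fixsen}, Ellis \emph{et al.} found that any achromatic dimming since last scattering is below $10^{-4}$ \cite{Ellis}. We adopt $\tau_0=10^{-3}$, which leaves room for variations over the sky as large as the observed anisotropies. This assumes that the lost photons are not replaced by emission or scattering, a condition that we relax in section \ref{sec:dm}.

The second comes from two transients. During the 1997 outburst of Mrk 501 ($z=0.034$), HEGRA measured, up to 24 TeV, the spectrum $1.08\times10^{-10}E^{-1.92}e^{-E/6.2}$ cm$^{-2}$\,s$^{-1}$\,TeV$^{-1}$, with $E$ in TeV \cite{HEGRA}. The apparent luminosity at 10--15 TeV is then $3\times10^{43}$ erg/s. If both optical depths exceeded 20 throughout this window, the source would have emitted more than $10^{52}$ erg/s. This is fifty times the peak gamma-ray luminosity of the extreme 2010 flare of 3C 454.3 \cite{Abdo}.

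From GRB 221009A ($z=0.151$), LHAASO recorded 142 events above 3 TeV over a background of 16.7, with energies up to about 13 TeV \cite{LHAASO}. The fitted spectrum gives an apparent energy above $10^{49}$ erg at 5--15 TeV. Optical depths above 20 would raise this beyond $4\times10^{57}$ erg, whereas the isotropic energy of the whole burst is about $10^{55}$ erg.

We therefore take $\tau_1=20$ at some energy $E_1$ in the window 10--15 TeV for Mrk 501, and in the window 5--15 TeV for GRB 221009A. In both cases $E_1\le\Lambda/2$.

\section{Absorption required by causality}\label{sec:abs}

In this section $\hbar=\Lambda=1$. Exchanging the helicities if necessary, we take $\Delta t\ge0$ and set $\kappa=\Delta t/\pi$. On $(-1,1)$, assumption (iii) reads
\begin{equation}\label{t}
t(x)\equiv\frac{d\,{\rm Re}\,K}{dx}=\bar t+\frac{\pi\kappa}{2}\,{\rm sgn}\,x+\delta(x)\,,
\end{equation}
with $\bar t=(t_++t_-)/2$ and $|\delta|\le\pi\eta\kappa$. We first find all the absorption profiles compatible with Eq.~(\ref{t}).

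Let $\Omega$ be the complex plane cut along the real rays $|x|\ge1$, and let $R(w)=\sqrt{1-w^2}$, with $R(0)=1$. The variable $\zeta=w/(1+R)$ maps $\Omega$ onto the unit disc. The Green function of $\Omega$ with a source at $s\in(-1,1)$ is thus $G=\ln|(1-\zeta\zeta_s)/(\zeta-\zeta_s)|\ge0$. For $x=\sin\theta$ and $s=\sin\vartheta$ it becomes
\begin{equation}\label{green}
\begin{split}
G(x,s)&=-\ln|x-s|+m(x,s)\,,\\
m(x,s)&=\ln[1+\cos(\theta+\vartheta)]\,.
\end{split}
\end{equation}
For bounded $u$, the potential
\begin{equation}
P[u](w)=\frac1\pi\int_{-1}^1G(w,s)\,u(s)\,ds
\end{equation}
is the unique bounded harmonic function in the upper half-plane that vanishes on the cuts and has upward derivative $-u$ on $(-1,1)$. The real parts of $R+iw$, $w(R+iw)/2$ and $(2w/\pi)\ln(i/\zeta)$ have these properties for $u=1$, $u=s$ and $u={\rm sgn}\,s$, respectively. On the interval, therefore,
\begin{equation}\label{three}
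P[1]=R\,,\quad P[s]=\frac{xR}2\,,\quad P[{\rm sgn}]=\frac2\pi xR\,A(|x|)\,,
\end{equation}
where $A(x)=R^{-1}\ln[(1+R)/x]$.

By the Cauchy--Riemann equations, the upward derivative of ${\rm Im}\,K$ on $(-1,1)$ is $t$. That of ${\rm Im}\,K+P[t]$ vanishes, so this sum extends by reflection to a harmonic function on $\Omega$. Both of its terms are non-negative. By the Riesz--Herglotz theorem \cite{Duren}, it is the Poisson integral of a finite positive measure on the unit circle. For real $\zeta$ the Poisson kernel is
\begin{equation}
\frac{1-\zeta^2}{1-2\lambda\zeta+\zeta^2}=\frac{R(x)}{1-\lambda x}\,,
\end{equation}
where $\lambda$ is the cosine of the angle on the circle. Dividing by $R$ and using Eq.~(\ref{three}), we obtain
\begin{align}
b(x)&\equiv\frac{{\rm Im}\,K(x)}{R(x)}=v(x)+C(x)\ge0\,,\label{rep}\\
v(x)&=-\kappa\,xA(|x|)-\frac{P[\delta](x)}{R(x)}\,,\label{v}\\
C(x)&=-\bar t+\int_{-1}^1\frac{d\mu(\lambda)}{1-\lambda x}\,,\qquad\mu\ge0\,.\label{C}
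\end{align}
Conversely, every $\mu\ge0$ for which $b\ge0$ defines an admissible $K$. Its Poisson integral minus $P[t]$ is bounded below and has non-negative boundary values, so it is non-negative by the maximum principle.

All the unknown behavior above $\Lambda$ is contained in $C$. Its second divided differences are
\begin{equation}\label{dd}
C[x,0,x']=\int_{-1}^1\frac{\lambda^2\,d\mu(\lambda)}{(1-\lambda x)(1-\lambda x')}\ge0\,.
\end{equation}
Thus $C$ is convex, and its curvature near the origin is controlled by its curvature on larger scales. The large number $\bar t$ has dropped out. Meanwhile $v$ behaves as $\kappa x\ln|x|$, so its slope depends on the scale, and $C$ must compensate for this to keep $b\ge0$.

To quantify this, let $D(x)=[v(x)-v(0)]/x$. We take $0<|x|\le|x'|\le1/2$, put $\ell=\ln|x'/x|$ and estimate $D(x')-D(x)$. For $0<x\le1/2$, the inequalities $R\ln2\le\ln(1+R)\le\ln2$ give
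\begin{equation}\label{A}
0\le A(x)-\ln\frac2x\le\Big(\frac1R-1\Big)\ln\frac2x\le\frac x2\,.
\end{equation}
The first term of Eq.~(\ref{v}) therefore contributes $\kappa\ell$, with an error of at most $\kappa|x'|/2$. By Eq.~(\ref{green}), the second term contributes to $D(x)$ the amount
\begin{multline}\label{pieces}
\frac1\pi\int_{-1}^1\frac{\ln|1-x/s|}{x}\,\delta(s)\,ds\\
-\frac1\pi\int_{-1}^1\frac{m(x,s)-m(0,s)}{x}\,\delta(s)\,ds-\frac{1-R}{xR}\,P[\delta]\,.
\end{multline}
We bound the change of each of these three pieces between $x$ and $x'$.

In the first piece, the kernel equals $-f(s/x)/x-\Theta(|s|-|x|)/s$, where $\Theta$ is the step function and
\begin{equation}
f(\sigma)=-\ln|1-1/\sigma|-\Theta(|\sigma|-1)/\sigma\,.
\end{equation}
The integrals of $|f|$ over $(-\infty,-1)$, $(-1,0)$, $(0,1)$ and $(1,\infty)$ are $2\ln2-1$, $2\ln2$, $2\ln2$ and $1$, with sum $6\ln2$. The integral of $1/|s|$ over $|x|<|s|<|x'|$ is $2\ell$. The change is thus at most $\eta\kappa(2\ell+12\ln2)$.

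In the second piece, $|\theta|\le\pi/6$, and $\psi=(\theta+\vartheta)/2$ obeys $|\psi|\le\pi/3$. Hence
\begin{equation}
|\partial_x^2m|=\frac{|\frac12\sec^2\psi+\tan\psi\tan\theta|}{\cos^2\theta}\le4\,.
\end{equation}
The kernel changes by at most $2|x'-x|\le4|x'|$, and the piece by at most $8\eta\kappa|x'|$.

In the third piece, $|P[\delta]|\le\pi\eta\kappa R$ by Eq.~(\ref{three}). Its size is at most $\pi\eta\kappa|x|/(1+R)\le2\eta\kappa|x|$, so it changes by at most $4\eta\kappa|x'|$.

Adding these estimates gives
\begin{multline}\label{slope}
|D(x')-D(x)-\kappa\ell|\\
\le\kappa\left[\tfrac12|x'|+\eta\,(2\ell+12\ln2+12|x'|)\right].
\end{multline}

We can now use the observations. Let $\epsilon=E_1/\Lambda\le1/2$, and let $x_1=\pm\epsilon$ correspond to the helicity that attains the minimum in Eq.~(\ref{high}). Then
\begin{equation}\label{b1}
b_1\equiv b(x_1)\le\frac{\tau_1}{2R(\epsilon)}\le\frac{\tau_1}{\sqrt3}\,.
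\end{equation}
With $\epsilon_0=E_0/\Lambda$, the convexity of $C$ and Eq.~(\ref{low}) give
\begin{equation}\label{b0}
b_0\equiv b(0)\le\frac{\tau_0}{2R(\epsilon_0)}+\frac{\epsilon_0}2|D(\epsilon_0)-D(-\epsilon_0)|\,.
\end{equation}

Choose $0<p<q<\epsilon$. Since $b(p)$ and $b(-q)$ are non-negative, $b[-q,0,p]\ge-b_0/(pq)$. Also, $v[-q,0,p]=[D(p)-D(-q)]/(p+q)$. Equation (\ref{rep}) then yields
\begin{equation}\label{step1}
D(-q)-D(p)\le(p+q)\Big(\frac{b_0}{pq}+C[-q,0,p]\Big).
\end{equation}
Next, let $x_2=\pm q$ have the same sign as $x_1$. Since $b(x_2)$ and $b_0$ are non-negative,
\begin{equation}\label{step2}
C[x_2,0,x_1]\le\frac{b_1/\epsilon+b_0/q+|D(x_1)-D(x_2)|}{\epsilon-q}\,.
\end{equation}
Finally, comparing the integrands in Eq.~(\ref{dd}),
\begin{equation}\label{step3}
C[-q,0,p]\le\frac{(1+q)(1+\epsilon)}{(1-q)(1-p)}\,C[x_2,0,x_1]\,.
\end{equation}

We now set $\eta=0.1$, $p=\epsilon/1000$ and $q=\epsilon/40$. Equation (\ref{slope}) gives $D(-q)-D(p)\ge1.722\,\kappa$ and $|D(x_1)-D(x_2)|\le6.11\,\kappa$. The ratio in Eq.~(\ref{step3}) is below $1.539$. Equations (\ref{step1})--(\ref{step3}) combine into
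\begin{equation}
1.722\,\kappa\epsilon\le1042\,b_0+0.0411\,b_1+0.251\,\kappa\epsilon\,.
\end{equation}
For $E_0\le10^{-6}E_1$, Eq.~(\ref{slope}) bounds the last term of Eq.~(\ref{b0}) by $\kappa\epsilon_0/2$, which adds less than $0.001\,\kappa\epsilon$ to the right-hand side. Inserting Eqs.~(\ref{b1}) and (\ref{b0}) and restoring units, we arrive at
\begin{equation}\label{main}
|\Delta t|\le\frac{\hbar}{E_1}\,(1120\,\tau_0+0.051\,\tau_1)\,.
\end{equation}
This holds for every $K$ that satisfies (i)--(iii) with $\eta\le0.1$, whenever $10^6E_0\le E_1\le\Lambda/2$. In particular, $\Delta t=0$ if there is no absorption.

The bound is unchanged if $t_\pm(E)$ also contain a term proportional to $\pm E$, as produced by dimension-five Lorentz violation \cite{KM}. By Eq.~(\ref{three}), such a term adds a linear function to $v$, which cancels in every difference of $D$.

It remains to see how much this derivation loses. Take $\eta=0$ and $r=\epsilon\sqrt{\tau_0/\tau_1}$, and let $\epsilon$, $\tau_0/\tau_1$ and $\epsilon_0/r$ tend to zero. With $p=re^{-\xi}$ and $q=re^{\xi}$, Eqs.~(\ref{slope})--(\ref{step3}) give $\kappa\xi\le[1+o(1)]\sqrt{\tau_0\tau_1}\cosh\xi/\epsilon$. Hence
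\begin{equation}\label{sharp}
|\Delta t|\le[\pi c_*+o(1)]\,\frac{\hbar\sqrt{\tau_0\tau_1}}{E_1}\,,
\end{equation}
where $c_*=\min_{\xi>0}\xi^{-1}\cosh\xi\simeq1.509$.

The constant in Eq.~(\ref{sharp}) is optimal. To see this, put $B=\tau_1/2\epsilon^2$ and $\beta=\kappa\ln(2/r)$. Give $\mu$ the masses $(B\pm\beta)/2$ at $\lambda=\pm1$ and the mass $\bar t+\tau_0/2-B$ at $\lambda=0$, which is positive for a long enough path. Then
\begin{equation}
C(x)=\frac{\tau_0}2+\frac{\beta x+Bx^2}{1-x^2}\,.
\end{equation}
For $\kappa=O(Br)$, both $\kappa$ and $\beta$ are $o(B)$, and the optical depths in Eqs.~(\ref{low}) and (\ref{high}) are $\tau_0$ and $\tau_1$ to leading order. Since $A(x)-\ln(2/x)=O(x)$ on $(0,1)$, we have there
\begin{equation}
\frac{b(\pm x)}x\ge[1-o(1)]\,2Br\cosh\Big(\ln\frac xr\Big)-\kappa\Big|\ln\frac xr\Big|\,.
\end{equation}
As $2Br=\sqrt{\tau_0\tau_1}/\epsilon$, this is non-negative for delays up to the value in Eq.~(\ref{sharp}). A constant $\Delta\gamma$ is therefore compatible with causality, and its size is limited by the observed transparency.

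For $\tau_0=10^{-3}$ and $\tau_1=20$, Eq.~(\ref{main}) gives $|\Delta t|\le2.14\,\hbar/E_1$. The leading term of Eq.~(\ref{sharp}) is $0.67\,\hbar/E_1$, about three times smaller. We use only Eq.~(\ref{main}) below.

\section{Dark matter halo and supercluster}\label{sec:dm}

Taking $E_1$ at the lower edge of each window, we find
\begin{equation}\label{dt}
|\Delta t|<\begin{cases}1.41\times10^{-28}\ {\rm s}&\text{(Mrk 501)}\,,\\
2.82\times10^{-28}\ {\rm s}&\text{(GRB 221009A)}\,.\end{cases}
\end{equation}
These values do not depend on the potential. To compare with earlier work, we evaluate $S$ in the mass models used there. For $H_0=70$ km\,s$^{-1}$\,Mpc$^{-1}$ and $\Omega_m=0.3$, the two distances are $d_1\simeq144$ Mpc and $d_2\simeq620$ Mpc.

An NFW halo \cite{NFW} with scale radius $r_s$ and concentration $c_{200}=r_{200}/r_s$ has the potential
\begin{equation}
\frac{\Phi(r)}{c^3}=-t_s\frac{\ln(1+r/r_s)}{r}\,,\qquad t_s=\frac{100H_0^2r_{200}^3}{c^3M(c_{200})}\,,
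\end{equation}
where $r$ is now the Galactocentric radius and $M(y)=\ln(1+y)-y/(1+y)$. We use halo D of Ref.~\cite{BL}, which gave the best limit in that work. It has $c_{200}=8.73$ and $r_s=28.19$ kpc, so $t_s=6.07\times10^6$ s.

Along any ray from the Sun, $r\le r_\odot+l$, with $r_\odot<r_s$. Since $|\Phi|$ decreases outward,
\begin{equation}\label{Snfw}
S\ge t_s\int_{r_s}^d\ln\frac r{r_s}\,\frac{dr}r=\frac{t_s}2\ln^2\frac d{r_s}\,.
\end{equation}
If the halo ends at $r_{\max}$, its exterior field alone gives
\begin{equation}
S\ge t_s\,M(r_{\max}/r_s)\ln(d/r_{\max})\,.
\end{equation}
Following Ref.~\cite{WW19}, we treat Laniakea as a point mass $M_L=10^{17}M_\odot$ at $r_L=77$ Mpc. The same argument gives, in every direction,
\begin{equation}\label{SL}
S\ge\frac{GM_L}{c^3}\ln\Big(1+\frac d{r_L}\Big),
\end{equation}
where $G$ now denotes Newton's constant.

\begin{table*}
\begin{ruledtabular}
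\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{Mrk 501} & \multicolumn{2}{c}{GRB 221009A}\\
Potential & $S$ (s) & $|\Delta\gamma|$ & $S$ (s) & $|\Delta\gamma|$\\
\hline
NFW, $r_{\max}=2r_{200}$ & $6.78\times10^{7}$ & $2.1\times10^{-36}$ & $8.53\times10^{7}$ & $3.4\times10^{-36}$\\
NFW, $r_{\max}\to\infty$ & $2.21\times10^{8}$ & $6.4\times10^{-37}$ & $3.03\times10^{8}$ & $9.4\times10^{-37}$\\
Laniakea & $5.19\times10^{11}$ & $2.8\times10^{-40}$ & $1.08\times10^{12}$ & $2.7\times10^{-40}$\\
\end{tabular}
\end{ruledtabular}
\caption{Lower limits on $S$ from Eqs.~(\ref{Snfw})--(\ref{SL}), and the upper limits on $|\Delta\gamma|$ that follow from Eqs.~(\ref{dg}) and (\ref{dt}).}\label{tab:new}
\end{table*}

The results are in Table \ref{tab:new}. For the same halo, the limit of Ref.~\cite{BL} improves by a factor above $10^8$. For the same model of Laniakea, the limit of Ref.~\cite{WW19} improves by a factor of about $3\times10^6$.

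The improvement survives large changes in the adopted optical depths. Doubling $\tau_1$ weakens every entry by a factor of $1.5$. If the attenuation were due to elastic scattering, the CMB spectrum would be preserved, but its small-scale anisotropies would still be damped. Even the very loose value $\tau_0=1$ gives $|\Delta\gamma|<1.4\times10^{-37}$ for Laniakea.

\section{Removing the zero of the potential}\label{sec:zero}

The limits in Tables \ref{tab:old} and \ref{tab:new} keep one isolated mass and set $\Phi=0$ at infinity. Minazzoli \emph{et al.} showed that this need not be conservative in cosmology \cite{Minazzoli}. We therefore turn to the large-scale potential fluctuations, as proposed by Nusser \cite{Nusser} and developed in Refs.~\cite{Reischke,Bartlett}, and compare our two lines of sight.

Let $X=cS_1/d_1-cS_2/d_2$ be the difference between the averages of $-\Phi/c^2$ along the two rays. A constant added to $\Phi$ cancels in $X$. Equation (\ref{dt}) gives
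\begin{equation}\label{X}
|\Delta\gamma|\,|X|\le\frac{c|\Delta t_1|}{d_1}+\frac{c|\Delta t_2|}{d_2}<1.4\times10^{-44}\,.
\end{equation}

In linear $\Lambda$CDM, $X$ is a Gaussian variable. Each mode of $\Phi/c^2$ has amplitude $\frac35T(k)\,g$ times that of the primordial curvature perturbation, whose dimensionless spectrum is $\mathcal P(k)$. Here $T$ is the transfer function, and $g$ describes the late decay of the potential, with $0.77<g<0.84$ along both rays. The mean square over the directions of the wave vector is at least the square of the mean. For any directions of the two sources, the variance therefore obeys
\begin{align}
\sigma_X^2&\ge\frac9{25}\int\frac{dk}k\,\mathcal P\,T^2\,(W_1-W_2)^2\,,\\
W_i&=\frac1{d_i}\int_0^{d_i}g\,\frac{\sin kl}{kl}\,dl\,.
\end{align}

We keep only $k_0\le k\le2k_0$, with $k_0=0.005$ Mpc$^{-1}$. These modes are linear, and have $\mathcal P>2\times10^{-9}$ \cite{Planck} and $T>0.6$ \cite{EH}. Since $kd_1\le1.44$ and $kd_2<2\pi$,
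\begin{align}
W_1&\ge0.77\,{\rm Si}(1.44)/1.44>0.68\,,\\
W_2&\le0.84\,{\rm Si}(\pi)/(kd_2)<0.51\,k_0/k\,,
\end{align}
where Si is the sine integral. Using $\int_1^2(0.68-0.51/y)^2\,dy/y>0.071$, we get $\sigma_X>4.2\times10^{-6}$.

The probability density of $X$ is at most $1/(\sqrt{2\pi}\,\sigma_X)$. Adding a contribution independent of these modes, such as a fixed Galactic halo, cannot raise this maximum. The probability that $|X|<2.6\times10^{-7}$ is thus below 5\%, and Eq.~(\ref{X}) gives
\begin{equation}
|\Delta\gamma|<5.4\times10^{-38}
\end{equation}
at 95\% confidence. The confidence level refers to the realization of the potential, with $\tau_0$ and $\tau_1$ treated as firm upper limits. This bound allows for accidental cancellations along the rays, and it is still four orders of magnitude below the best entry of Table \ref{tab:old}.

\section{Summary}\label{sec:sum}

An energy-independent delay between the two helicities of light requires absorption in any causal medium without gain. Equation (\ref{main}) bounds the delay by the optical depths at two energies, and Eq.~(\ref{sharp}) gives the optimal form of this bound in the asymptotic regime. At the higher energy, only one helicity needs to reach the observer.

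With the CMB and the TeV photons of Mrk 501 and GRB 221009A, the delay is below $3\times10^{-28}$ s along both lines of sight. This gives $|\Delta\gamma|<6.4\times10^{-37}$ for the NFW halo of the Milky Way, $2.7\times10^{-40}$ for Laniakea, and $5.4\times10^{-38}$ at 95\% confidence for any zero of the potential. To our knowledge, these are the strongest limits on a constant difference between the PPN parameters of the two helicities.

The limits apply when $\gamma_+$ and $\gamma_-$ are constant up to 30 TeV, to within a tenth of their difference. They do not cover acausal or amplifying models, or a splitting confined to a narrow range of energies. In those cases direct polarimetry remains the appropriate test.

\end{document}
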